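\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\tr{\operatorname{tr}}
\newcommand{\bedth}{\overline{\eth}}

\begin{document}
\title{An Elementary Proof of the Localization of\\ Spin Wavelets on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin wavelets of Geller and Marinucci are built from the kernel of $f(t^2\Delta_s)$, where $\Delta_s$ is the spin $s$ Laplacian on the sphere. Their theory rests on the localization of this kernel near the diagonal. We give a short proof of this property for all Schwartz functions $f$ vanishing at $0$, all scales $t$, and derivatives of every order. An identity between characters of $SU(2)$ shows that multiplying the kernel by a function of modulus $\sin^N(d(x,y)/2)$ replaces the multiplier by its $N$th divided differences at the eigenvalues. The resulting series is then estimated term by term.
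\end{abstract}

\section{Introduction}

Over the past two decades, wavelets on the sphere have become a standard tool in harmonic analysis and its applications. Among the most widely used are the needlets of Narcowich, Petrushev and Ward \cite{npw}, which Geller and Mayeli \cite{gmcw} extended to compact manifolds. Much of the interest has come from the study of the Cosmic Microwave Background. The temperature of this radiation is an ordinary function on the sphere, but its polarization is a quantity of spin $2$ in the sense of Newman and Penrose \cite{np}, that is, a section of a line bundle. Geller and Marinucci \cite{gm} introduced \emph{spin wavelets} to analyze such data; see \cite{ghmkp,glm} for applications.

The central result of \cite{gm}, Theorem 6.1 there, says that a spin wavelet at scale $t$ decays rapidly, with all its derivatives, at distances larger than $t$ from its center. Both the construction of frames and the asymptotic uncorrelation of wavelet coefficients depend on it. It was proved in \cite{gm} for multipliers with compact support away from the origin, by reduction to the scalar theorem of \cite{gmcw}. The proof of that theorem uses pseudodifferential operators and the wave equation. The general case was established by Geller and Mayeli in \cite[Section 5]{gms}.

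Our purpose is to prove the general case directly, using only calculus and the textbook description of the representations of $SU(2)$. We need no scalar localization theorem, no Fourier transform or decomposition of the multiplier, and no estimates for wave kernels, heat kernels or orthogonal polynomials.

\section{Plan of the Paper and Significance of the Results}

We keep the conventions of \cite{gm}. Let $U_I$ be $S^2$ with its poles removed. For $R\in SO(3)$, the chart $U_R=RU_I$ carries the rotated spherical coordinates $(\theta_R,\phi_R)$, and $\rho_R$ denotes the unit vector field along $\partial/\partial\phi_R$. Angles are counted positively from $\rho_R$ towards $\partial/\partial\theta_R$.

Fix $s\in\ZZ$. A \emph{spin $s$ function} on $S^2$ is a family $F=(F_R)$ of functions on the charts such that $F_{R_2}(x)=e^{is\psi}F_{R_1}(x)$, where $\psi$ is the angle from $\rho_{R_1}(x)$ to $\rho_{R_2}(x)$. Writing $(\theta,\phi)$ for $(\theta_R,\phi_R)$, the operators which raise and lower the spin are
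\begin{equation}\label{edth}
\begin{aligned}
(\eth F)_R&=\Big(-\partial_\theta-\frac{i}{\sin\theta}\,\partial_\phi+s\cot\theta\Big)F_R,\\
(\bedth F)_R&=\Big(-\partial_\theta+\frac{i}{\sin\theta}\,\partial_\phi-s\cot\theta\Big)F_R.
\end{aligned}
\end{equation}
The spin Laplacian $\Delta_s$ is $-\bedth\eth$ for $s\geq0$ and $-\eth\bedth$ for $s<0$. An operator ${\cal K}$ has kernel $K$ if $({\cal K}F)_{R'}(x)=\int_{S^2}K_{R',R}(x,y)F_R(y)\,dS(y)$. We write $d$ for geodesic distance, and ${\cal S}(\RR^+)$ for the restrictions of Schwartz functions to $[0,\infty)$. We shall prove the following.

\medskip\noindent
{\bf Theorem \ref{main}} {\em Let $f\in{\cal S}(\RR^+)$ with $f(0)=0$, and let $K_t$ be the kernel of $f(t^2\Delta_s)$. Let ${\cal F}_{R'}\subseteq U_{R'}$ and ${\cal F}_R\subseteq U_R$ be compact. Let $X$ (in $x$) and $Y$ (in $y$) be smooth differential operators on $U_{R'}$ and $U_R$, of degrees $I$ and $J$. Then for each integer $N\geq0$ there is a constant $c$ such that
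\begin{equation}\label{loc}
|XYK_{t,R',R}(x,y)|\leq c\,\frac{t^{-(2+I+J)}}{(1+d(x,y)/t)^N}
\end{equation}
for all $t>0$, $x\in{\cal F}_{R'}$ and $y\in{\cal F}_R$.}

\medskip
Dropping the $1$ in the denominator gives the statement in \cite{gm}.

The model for the proof is a fact about the complex plane. If the kernel of $\varphi(\Delta)$ is multiplied by $(z-w)^N$, the result is a constant times $\partial_{\bar z}^N$ of the kernel of $\varphi^{(N)}(\Delta)$. The sphere has an exact counterpart, in which derivatives of $\varphi$ become divided differences.

In section 3 we write the kernel as a function on $SU(2)$. This is classical \cite{gmnrs}, and we include the computation to fix the signs. In section 4 we prove the counterpart of the planar formula. In section 5 we deduce the theorem.

Let us explain how this relates to earlier work. On general manifolds, the standard route to such estimates is that of Cheeger, Gromov and Taylor \cite{cgt}, which combines a Fourier decomposition of the multiplier, finite propagation speed and elliptic estimates. For the sphere and for Jacobi expansions, \cite{npw,px} use integral formulas of Dirichlet--Mehler type and Poisson summation. The idea of turning multiplication of a kernel on $SU(2)$ into differencing of its multiplier goes back to Coifman and Weiss \cite{cw}. Ruzhansky and Turunen \cite{rt} use the matrix entries of $SU(2)$ for this purpose, as we do.

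Closest to our argument is that of Brown and Dai \cite{bd} for Jacobi series; see also \cite[Theorem 2.6.7]{dx} and \cite[Section 6]{wlsw}. Our repeated summation by parts is theirs, written on the group. In those works the multiplier has compact support and is flat to high order at the origin. The coefficients produced by the summation are estimated by a separate induction, and the polynomials by pointwise Jacobi bounds. Two observations remove these steps and restrictions. First, the coefficients are exactly divided differences at the eigenvalues, so the mean value theorem bounds them for every $f$. Second, the functions they multiply are matrix coefficients of unitary representations, so the Cauchy--Schwarz inequality bounds them together with all their derivatives.

\section{Spin $s$ Functions on $SU(2)$}

Let $G=SU(2)$, and write
\[
g=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix},\quad
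H=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
We regard the entry $b$ as a function on $G$. A matrix $W\in\mathfrak{su}(2)$ acts on functions by $Wu(g)=\frac{d}{d\tau}u(ge^{\tau W})|_{\tau=0}$. By complex linearity, $H$ and $E_\pm$ act as vector fields on $G$. A \emph{word of length $p$} is a product of $p$ of these three fields.

For $m\in\frac12\ZZ$, a function $u$ on $G$ has \emph{spin $m$} if $u(ge^{i\psi H})=e^{im\psi}u(g)$. For smooth $u$ this means that $Hu=mu$. Spins add under multiplication, $b$ has spin $\frac12$, and $E_\pm$ changes the spin by $\pm1$.

We use three standard facts \cite[Chapter III]{vil}.
\begin{itemize}
\item For each $l=0,\frac12,1,\ldots$ there is a unitary representation $\pi_l$ of $G$, with orthonormal basis $v_{-l},v_{-l+1},\ldots,v_l$, on which the Lie algebra acts by
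\[
Hv_m=mv_m,\qquad E_\pm v_m=\sqrt{(l\mp m)(l\pm m+1)}\;v_{m\pm1}.
\]
\item The functions $\sqrt{2l+1}\,\langle\pi_l(g)v_m,v_k\rangle$ form an orthonormal basis of $L^2(G)$, for the Haar measure of mass one.
\item The character $\chi_l=\tr\pi_l$ equals $\sin((2l+1)\omega)/\sin\omega$, where $\tr g=2\cos\omega$.
\end{itemize}
For $W=H,E_\pm$ we have $W\langle\pi_l(g)v,w\rangle=\langle\pi_l(g)Wv,w\rangle$. In particular $\langle\pi_l(g)v_m,w\rangle$ has spin $m$. Since these three operators have norm at most $l+1$ in $\pi_l$, every word $D$ of length at most $p$ satisfies
\begin{equation}\label{triv}
|D\langle\pi_l(g)v,w\rangle|\leq(l+1)^p\,\|v\|\,\|w\|.
\end{equation}

Let $G$ act on $\RR^3$ through the usual double cover of $SO(3)$, so that $e^{-i\phi H}$ is the rotation by $\phi$ about $e_3$ and $e^{\theta(E_--E_+)/2}$ is the rotation by $\theta$ about $e_2$. For $x\in U_R$ put
\[
\gamma_R(x)=\tilde R\,\gamma(\theta_R,\phi_R),\qquad
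\gamma(\theta,\phi)=e^{-i\phi H}e^{\theta(E_--E_+)/2},
\]
where $\tilde R\in G$ covers $R$. This element carries $(e_1,e_2,e_3)$ to $(\partial/\partial\theta_R,\rho_R(x),x)$. It is defined up to sign, and the sign can locally be chosen smoothly. The choice is immaterial for functions of integer spin, which are even because $e^{2\pi iH}=-1$.

\begin{proposition}\label{kernel}
Let $f\in{\cal S}(\RR^+)$, let $\lambda_{ls}=(l-|s|)(l+|s|+1)$, and put
\[
S_0(g)=\sum_{l=|s|,|s|+1,\ldots}(2l+1)f(t^2\lambda_{ls})\,\langle\pi_l(g)v_s,v_s\rangle,
\qquad \Gamma(x,y)=\gamma_R(y)^{-1}\gamma_{R'}(x).
\]
Then the kernel $K_t$ of $f(t^2\Delta_s)$ satisfies
\begin{equation}\label{kerform}
K_{t,R',R}=\frac1{4\pi}\,S_0\circ\Gamma,\qquad\mbox{and}\qquad |b(\Gamma(x,y))|=\sin\frac{d(x,y)}2.
\end{equation}
\end{proposition}
{\bf Proof} The element $e^{i\psi H}$ fixes $e_3$ and turns $e_2$ towards $e_1$ by the angle $\psi$. So if $\psi$ is the angle from $\rho_{R_1}(x)$ to $\rho_{R_2}(x)$, then $\gamma_{R_2}(x)=\pm\gamma_{R_1}(x)e^{i\psi H}$. Hence $F_R=u\circ\gamma_R$ is a bijection between spin $s$ functions $u$ on $G$ and spin $s$ functions $F$ on $S^2$. The map $g\mapsto ge_3$ sends Haar measure to $dS/4\pi$, so $\|F\|_2^2=4\pi\|u\|_2^2$.

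Multiplying $2\times2$ matrices gives
\[
\gamma^{-1}\partial_\theta\gamma=\tfrac12(E_--E_+),\qquad
\gamma^{-1}\partial_\phi\gamma=\tfrac i2\sin\theta\,(E_++E_-)-i\cos\theta\,H.
\]
Substituting in (\ref{edth}) and using $Hu=su$, we find that $\eth$ corresponds to $E_+$ and $\bedth$ to $-E_-$. Thus $\Delta_s$ corresponds to $E_-E_+$ if $s\geq0$, and to $E_+E_-$ if $s<0$. In either case it multiplies $v_s$ by $\lambda_{ls}$. The functions
\[
\sqrt{(2l+1)/4\pi}\;\langle\pi_l(g)v_s,v_k\rangle\qquad(l=|s|,|s|+1,\ldots;\ |k|\leq l)
\]
therefore give an orthonormal basis of eigenfunctions of $\Delta_s$, with eigenvalues $\lambda_{ls}$. The formula for $K_t$ follows, since
\[
\sum_k\langle\pi_l(g)v_s,v_k\rangle\overline{\langle\pi_l(h)v_s,v_k\rangle}=\langle\pi_l(h^{-1}g)v_s,v_s\rangle .
\]
The series converges with all its derivatives, by (\ref{triv}).

Finally, $\Gamma(x,y)$ moves $e_3$ through the distance $d=d(x,y)$. So it has the form $\gamma(d,\phi)e^{i\psi H}$, and its lower left entry has modulus $\sin(d/2)$. \hfill$\Box$

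\section{Zonal Harmonics and Divided Differences}

For integers $j,N\geq0$ we set $l=|s|+N/2+j$ and define
\[
n_{j,N}=2l+1,\qquad Z_{j,N}(g)=\langle\pi_l(g)E_+^Nv_{s-N/2},\,v_{s-N/2}\rangle .
\]
We also put $Z_{-1,N}=0$. The $Z_{j,0}$ are the zonal harmonics which occur in $S_0$.

\begin{proposition}\label{rec}
For all $j,N\geq0$ we have $\;n_{j,N}\,b\,Z_{j,N}=Z_{j,N+1}-Z_{j-1,N+1}$.
\end{proposition}
{\bf Proof} With $\chi_{-1/2}=0$, the character formula gives $\chi_{l+1/2}-\chi_{l-1/2}=2\cos((2l+1)\omega)$. This is a polynomial in $\tr g=2\cos\omega$, and its derivative with respect to that variable is $(2l+1)\chi_l$. From
\[
gE_+=\begin{pmatrix}0&a\\0&b\end{pmatrix}
\]
we read off $E_+(\tr g)=b$ and $E_+b=0$. So $E_+(\chi_{l+1/2}-\chi_{l-1/2})=(2l+1)\,b\,\chi_l$, and applying $E_+^N$ gives
\begin{equation}\label{char}
(2l+1)\,b\,E_+^N\chi_l=E_+^{N+1}\chi_{l+1/2}-E_+^{N+1}\chi_{l-1/2}.
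\end{equation}

Now $E_+^N\chi_l=\sum_m\langle\pi_l(g)E_+^Nv_m,v_m\rangle$, and the $m$th term has spin $m+N$. Hence, when $l=|s|+N/2+j$, the component of $E_+^N\chi_l$ of spin $s+N/2$ is $Z_{j,N}$. This holds for $j=-1$ as well, because then one of the indices $s\pm N/2$ lies outside $[-l,l]$. Since $b$ has spin $\frac12$, the proposition is the component of (\ref{char}) of spin $s+(N+1)/2$. \hfill$\Box$

\medskip
Let $\mu_j=j(j+2|s|+1)$, $j\geq0$, be the eigenvalues of $\Delta_s$ in increasing order, and let $\varphi(\xi)=f(t^2\xi)$. Define
\begin{equation}\label{cdef}
c_{j,0}=\varphi(\mu_j),\qquad c_{j,N}=\frac{c_{j,N-1}-c_{j+1,N-1}}{n_{j,N}}\quad(N\geq1).
\end{equation}
The key point is that
\[
\mu_{j+N}-\mu_j=N(2j+2|s|+N+1)=N\,n_{j,N}.
\]
Thus (\ref{cdef}) is Newton's recursion for divided differences, and
\[
c_{j,N}=(-1)^NN!\;\varphi[\mu_j,\ldots,\mu_{j+N}].
\]
By the mean value theorem for divided differences \cite{db}, the right side is at most $\max|\varphi^{(N)}|$ in modulus, the maximum being taken over $[\mu_j,\mu_{j+N}]$. Since $\mu_j\geq j^2$ and $f$ is a Schwartz function, for every $M\geq0$ we obtain
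\begin{equation}\label{cest}
|c_{j,N}|\leq t^{2N}\sup_{\xi\geq t^2j^2}|f^{(N)}(\xi)|\leq C\,t^{2N}(1+tj)^{-M},
\end{equation}
with $C$ independent of $t$ and $j$. By (\ref{triv}) and (\ref{cest}), the series
\[
S_N=\sum_{j\geq0}n_{j,N}\,c_{j,N}\,Z_{j,N}
\]
converges absolutely, with all its derivatives. For $N=0$ it is the function $S_0$ of Proposition \ref{kernel}.

\begin{theorem}\label{ident}
For every $N\geq0$ we have $\;b^NS_0=S_N$.
\end{theorem}
{\bf Proof} By Proposition \ref{rec} and (\ref{cdef}),
\[
bS_N=\sum_{j\geq0}c_{j,N}(Z_{j,N+1}-Z_{j-1,N+1})=\sum_{j\geq0}(c_{j,N}-c_{j+1,N})Z_{j,N+1}=S_{N+1}.\qquad\Box
\]

\section{Localization of Spin Wavelets}

In this section $C$ denotes constants which do not depend on $t$, $j$ or $g$. We first estimate $S_N$ term by term.

\begin{proposition}\label{size}
Let $D$ be a word of length at most $p$. Then
\[
|DS_N|\leq C\,t^{N-p-2}\qquad(0<t\leq1).
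\]
If $N=0$ and $f(0)=0$, this holds for all $t>0$.
\end{proposition}
{\bf Proof} By (\ref{triv}), $n_{j,N}|DZ_{j,N}|\leq C(j+1)^{N+p+1}$. Taking $M=N+p+3$ in (\ref{cest}), we get
\[
|DS_N|\leq C\,t^{2N}\sum_{j\geq0}\frac{(j+1)^{N+p+1}}{(1+tj)^{N+p+3}}.
\]
If $t\leq1$, then $j+1\leq(1+tj)/t$ and $\sum_j(1+tj)^{-2}\leq2/t$, which gives the claim. If $N=0$, $f(0)=0$ and $t>1$, then the term $j=0$ is absent from $S_0$. The remaining terms contribute at most $C\sum_{j\geq1}j^{p+1}(tj)^{-p-3}\leq Ct^{-p-2}$. \hfill$\Box$

\begin{theorem}\label{main}
Let $f\in{\cal S}(\RR^+)$ with $f(0)=0$. For all $R,R',{\cal F}_R,{\cal F}_{R'},X,Y$ and $N$ as in section 2, the estimate (\ref{loc}) holds for every $t>0$, $x\in{\cal F}_{R'}$ and $y\in{\cal F}_R$.
\end{theorem}
{\bf Proof} Let $p=I+J$. We claim that, for every word $D$ of length at most $p$ and every $t>0$,
\begin{equation}\label{group}
|DS_0|\leq C\,t^{-p-2}(1+|b|/t)^{-N}\quad\mbox{on }G.
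\end{equation}
Where $|b|\leq t$, this is the case $N=0$ of Proposition \ref{size}. Where $|b|>t$, we have $t<1$, and $S_0=b^{-N}S_N$ by Theorem \ref{ident}. By Leibniz's rule, $DS_0$ is then a sum of terms $(D'b^{-N})(D''S_N)$, where $D'$ is a word of some length $q\leq p$ and $D''$ has length at most $p-q$. The derivatives of $b$ are bounded and $t<|b|\leq1$, so
\[
|D'b^{-N}|\leq C|b|^{-N-q}\leq C|b|^{-N}t^{-q},
\]
while $|D''S_N|\leq Ct^{N-(p-q)-2}$ by Proposition \ref{size}. The product is at most $Ct^{-p-2}(t/|b|)^N$. This proves (\ref{group}).

It remains to return to the charts. If $V$ is a smooth vector field on $U_{R'}\times U_R$, then $\Gamma^{-1}(V\Gamma)$ is a combination of $H,E_+,E_-$ with smooth coefficients, whatever the sign of $\Gamma$. Repeated use of the chain rule therefore gives
\[
XY(S_0\circ\Gamma)=\sum_D\alpha_D\cdot(DS_0)\circ\Gamma ,
\]
where $D$ runs over the words of length at most $p$. The functions $\alpha_D$ are smooth and independent of $t$, hence bounded on ${\cal F}_{R'}\times{\cal F}_R$. Now (\ref{loc}) follows from (\ref{kerform}), (\ref{group}) and the inequality $\sin(d/2)\geq d/\pi$ for $0\leq d\leq\pi$. \hfill$\Box$

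\medskip\noindent
{\bf Remarks} 1. The constant in (\ref{loc}) depends on $f$ only through the factor
\[
\max_{k\leq N}\ \sup_{\xi\geq0}\ (1+\sqrt\xi\,)^{N+I+J+3}\,|f^{(k)}(\xi)|,
\]
and the proof applies to any $f\in C^N[0,\infty)$ with $f(0)=0$ for which this is finite. This gives an explicit form of \cite[Remark 6.2]{gm}, which is obtained there from the closed graph theorem and is used in the proof of asymptotic uncorrelation.

\noindent
2. The hypothesis $f(0)=0$ was used only for $t>1$. For $0<t\leq1$ the estimate holds for every $f\in{\cal S}(\RR^+)$.

\end{document}
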